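\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Ra}{\mathsf{R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

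\title[Lorentzian theta lifts and Stokes' theorem]{Lorentzian theta lifts, spherical means and Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruinier and Schwagenscheidt gave three formulas for the regularized theta lift of a harmonic Maass form in signature $(1,n)$: a hypergeometric series, a Fourier expansion, and an expression at special points in terms of mock theta functions. We deduce all three from one integration by parts, applied to explicit preimages under the lowering operator. The series turns out to be a Jensen formula on hyperbolic space. The Fourier expansion is obtained at all points at once, with no analysis of singularities.
\end{abstract}

\maketitle

\section{Introduction}

Many relations between class numbers hold because a single modular integral can be computed in more than one way. The regularized theta lifts of Borcherds \cite{Bo} in signature $(1,n)$, which also give the Weyl vectors of automorphic products, are a rich source of such integrals. Bruinier and Schwagenscheidt \cite[Theorems 3.1, 3.3 and 3.5]{BS} found three evaluations of these lifts, and read off recurrences for Hurwitz class numbers and for the coefficients of other mock theta functions.

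The purpose of this note is to give a short and self-contained proof of the three evaluations, for all $n\ge1$ and for all the harmonic Maass forms allowed in \cite{BS}. We begin with a description of the method.

\subsection{Theta lifts and primitives of the theta kernel}

Fix an even lattice $L$ of signature $(1,n)$ and put $k=(1-n)/2$. Let $f$ be a harmonic Maass form of weight $k$ for the Weil representation $\rho_L$ such that $\xi_kf$ is a cusp form. Its lift is the function
\[
\Phi(f,z)=\lim_{T\to\infty}\int_{\F_T}f(\tau)\cdot\vartheta(\tau,z)\,d\mu(\tau)
\]
on the hyperbolic space $\Gr(L)$, where $\vartheta=v^k\overline{\Theta_L}$ and $\Theta_L$ is the Siegel theta function.

The first two formulas in \cite{BS} are derived from the theory developed in \cite{Br}. One decomposes $f$ into Maass Poincar\'e series, which for $n=1$ have to be continued analytically in a spectral parameter. The series for $\Phi$ comes from unfolding the regularized integral against them. The Fourier expansion is quoted from \cite{Br} near the cusp, and is extended to $\Gr(L)$ by real-analytic continuation, using the theorem on the singularities of the lift. Later work on higher lifts \cite{Ma,AFHI} builds on the same results.

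We replace these steps by the following principle. If $\Psi$ has weight $2-k$ and holomorphic part $\Psi^+$, and $\Lo$ is the lowering operator, then Stokes' theorem gives
\[
\lim_{T\to\infty}\int_{\F_T}f\cdot\Lo\Psi\,d\mu=\CT(f^+\cdot\Psi^+)-\lim_{T\to\infty}\int_{\F_T}\Lo f\cdot\Psi\,d\mu .
\]
Each evaluation corresponds to a choice of the primitive $\Psi$.
\begin{enumerate}
\item Let $M_r$ be the mean over the sphere of radius $r$ about $z$. Green's formula provides a primitive of $\vartheta-M_r\vartheta/\cosh r$ for which the last integral vanishes. It expresses $\Phi-M_r\Phi/\cosh r$ as a finite sum over the hyperplanes $\lambda^\perp$ that meet the ball, just as Jensen's formula involves the zeros in a disc. The series is the limit $r\to\infty$.
\item At a cusp of $\Gr(L)$, Poisson summation writes $\vartheta$ as a sum over pairs $(a,d)\in\Z^2$. Up to a constant, a primitive of the term $(a,d)\neq(0,0)$ is obtained by dividing it by $(a\tau+d)^2$. Only the rapidly decreasing function $\Lo f$ then has to be unfolded, and this is legitimate for every $z$.
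\item At a special point, a primitive is given by a harmonic Maass form of weight $3/2$ times a holomorphic theta function.
\end{enumerate}
Beyond standard facts on modular forms, such as the theta transformation formula, the proofs need only calculus, Euler's formulas for ${}_2F_1$, and the classical bounds for the number of solutions of a binary quadratic equation.

The third choice is the one made in \cite{BS}, following \cite{BY,Eh}, and we claim nothing new there. Our contribution lies in the first two, which also have antecedents. Primitives built from the error function go back to Zwegers \cite{Zw}. Korpas and Manschot \cite{KM} used his functions and Stokes' theorem, in place of unfolding, to compute the $u$-plane integrals of gauge theory. This is the closest precursor of (2), while the Poisson summation is that of \cite[Section~5]{Bo}. The closest precursor of (1) is the work of Bringmann, Kane and Zwegers \cite{BKZ}, who use holomorphic projection to construct a primitive of a higher weight kernel for the lattice of binary quadratic forms. Ehlen and Sankaran \cite{ES} relate such primitives to regularized theta lifts in general. The differential identity \eqref{eq:key} behind (1) is an integrated form of the familiar relation between the two Laplace operators acting on a theta kernel \cite{Sh}.

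\subsection{Spherical means in signature $(1,2)$}

For the lattice of binary quadratic forms, $\Gr(L)$ is the upper half-plane. Take $f_D=q^{-D}+O(1)$ in the Kohnen plus space of weight $-1/2$. With the identifications of \cite[Section~4.4]{BS}, our Theorem~\ref{thm:series} says that for $z=x+iy$
\[
\Phi(f_D,z)=\frac4y\sum_{b^2-4ac=D}\int_0^{\pi/2}\max\Big(0,\ |az^2+bz+c|\cos\phi-\big|a|z|^2+bx+c\big|\Big)\,d\phi .
\]
Carrying out the integration gives the arcsine series of \cite[Theorem~1.1]{BS}. In the same way, the hypergeometric function that occurs for general $n$ is the mean of a piecewise linear function over a sphere. The integrands are reminiscent of Zagier's sums of positive parts of quadratic polynomials \cite{Za2}.

Section~\ref{sec:prelim} contains the notation, the version of Stokes' theorem that we need, and Green's formula. The three evaluations are proved in Section~\ref{sec:lift}. In Section~\ref{sec:rec} we recover the identities in signature $(1,1)$ that lead to recurrences. Our references to \cite{BS} follow the arXiv version of December 2019. A few misprints in its statements are corrected in Remarks~\ref{rem:fourier} and~\ref{rem:special}.

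\section{Preliminaries}\label{sec:prelim}

From now on $L$ is an even lattice of signature $(1,n)$, $n\ge1$, with dual lattice $L'$ and quadratic form $Q(\lambda)=\frac12(\lambda,\lambda)$, and $k=(1-n)/2$. We write $|\lambda|=|(\lambda,\lambda)|^{1/2}$, $t_+=\max(t,0)$ and $e(t)=e^{2\pi it}$. For $\tau=u+iv\in\HH$ we put $q=e(\tau)$ and $d\mu=du\,dv/v^2$. By $\F$ we mean the usual fundamental domain of $\SL_2(\Z)$, and by $\F_T$ its part with $v\le T$.

\subsection{Harmonic Maass forms and Maass operators}

Let $\rho_L$ be the Weil representation of $\Mp_2(\Z)$ on $\C[L'/L]$, as in \cite[Section~4]{Bo}. The basis vector attached to $\lambda+L$ is denoted by $\e_\lambda$. We use the bilinear pairing $g\cdot h=\sum_\gamma g_\gamma h_\gamma$, and put $\langle g,h\rangle=g\cdot\overline h$. With respect to the bilinear pairing, the dual of $\rho_L$ is $\overline{\rho_L}=\rho_{L^-}$, where $L^-=(L,-Q)$.

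The operators $\Lo=v^2(\partial_v-i\partial_u)$ and $\Ra_\kappa=\partial_v+i\partial_u+\kappa/v$ lower and raise the weight $\kappa$ by $2$. They obey the product rule, and
\begin{equation}\label{eq:LR}
\Lo\big(c(v)q^m\big)=v^2c'(v)q^m,\qquad
\Ra_\kappa\big(c(v)q^m\big)=\Big(c'(v)+\Big(\frac\kappa v-4\pi m\Big)c(v)\Big)q^m .
\end{equation}
We also put $\xi_\kappa g=v^{\kappa-2}\overline{\Lo g}$.

The space $H^{\cusp}_{k,L}$ consists of the harmonic Maass forms $f$ of weight $k$ for $\rho_L$ for which $\xi_kf$ is a cusp form, see \cite{BF}. Such a form satisfies $\Ra_{k-2}\Lo f=0$ and has an expansion
\begin{equation}\label{eq:f}
f=\sum_{\gamma}\sum_{m\gg-\infty}a_f^+(\gamma,m)q^m\e_\gamma+\sum_\gamma\sum_{m<0}a_f^-(\gamma,m)\,\Gamma(1-k,4\pi|m|v)\,q^m\e_\gamma .
\end{equation}
The first sum is denoted by $f^+$. The second sum and $\Lo f$ decay exponentially as $v\to\infty$, and the $a_f^-(\gamma,m)$ grow at most polynomially, by Hecke's bound for $\xi_kf$. For $\lambda\in L'$ we abbreviate $a_f^\pm(\lambda)=a_f^\pm(\lambda+L,Q(\lambda))$. The action of the center of $\Mp_2(\Z)$ shows that $a_f^\pm(-\lambda)=a_f^\pm(\lambda)$.

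\subsection{Stokes' theorem}

If $h$ is smooth, scalar-valued and of weight $2$, then $h\,d\tau$ is invariant under $\SL_2(\Z)$. Only the upper edge of $\F_T$ contributes to its boundary integral, so that
\begin{equation}\label{eq:stokes}
\int_{\F_T}\Lo h\,d\mu=\int_0^1h(u+iT)\,du\qquad(T\ge1).
\end{equation}

Let $\Psi=\sum_{\gamma,m}\psi(\gamma,m,v)q^m\e_\gamma$ be smooth and of weight $2-k$ for $\rho_{L^-}$. We call $\Psi$ \emph{admissible} if every $\psi(\gamma,m,v)$ has a limit as $v\to\infty$, and if $\Psi$ is bounded on $v\ge1$ after finitely many terms are removed. Replacing the coefficients by their limits gives a formal $q$-series $\Psi^+$ with finite principal part. We write $\CT$ for the constant term of a $q$-series.

\begin{Lemma}\label{lem:stokes}
For $f\in H^{\cusp}_{k,L}$ and admissible $\Psi$ we have
\[
\lim_{T\to\infty}\Big(\int_{\F_T}f\cdot\Lo\Psi\,d\mu+\int_{\F_T}\Lo f\cdot\Psi\,d\mu\Big)=\CT(f^+\cdot\Psi^+).
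\]
If $\Psi=\Ra_{-k}\Xi$, where $\Xi$ is smooth of weight $-k$ for $\rho_{L^-}$ and grows at most polynomially in $v$, then the second integral tends to $0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:stokes} the two integrals add up to $\int_0^1(f\cdot\Psi)(u+iT)\,du$. For $m_0$ large, the terms with $|m|>m_0$ sum to $o(1)$ in $f$ and to $O(1)$ in $\Psi$, so they contribute $o(1)$. What remains is a finite sum of products of coefficients, and it tends to $\CT(f^+\cdot\Psi^+)$.

If $\Psi=\Ra_{-k}\Xi$, then $\Lo f\cdot\Psi=\Ra_{-2}(\Lo f\cdot\Xi)=\overline{\Lo h}$ with $h=v^{-2}\,\overline{\Lo f\cdot\Xi}$. This $h$ has weight $2$ and decays exponentially, so \eqref{eq:stokes} gives the second claim.
\end{proof}

For $n=1$ one may add an invariant constant to $f$ without changing its principal part. This freedom is removed as follows.

\begin{Definition}
We call $f\in H^{\cusp}_{k,L}$ \emph{normalized} if $n\ge2$, or if $n=1$ and $\int_{\F_T}f\cdot\mathfrak v\,d\mu\to0$ as $T\to\infty$ for every $\rho_{L^-}$-invariant vector $\mathfrak v$.
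\end{Definition}

\begin{Remark}\label{rem:normalized}
For $n=1$ it is assumed in \cite{BS} that $f$ is a linear combination of Maass Poincar\'e series. Such an $f$ is normalized. Indeed, pairing with $\mathfrak v$ turns each of these series, term by term, into a multiple of a scalar Niebur series. By \cite{Ni} the latter is proportional to $j_m+24\sigma_1(m)$, where $j_m=q^{-m}+O(q)$ is a polynomial in the $j$-invariant. Since $\Lo(\frac\pi3E_2-\frac1v)=1$, equation \eqref{eq:stokes} gives
\[
\lim_{T\to\infty}\int_{\F_T}\big(j_m+24\sigma_1(m)\big)\,d\mu=\frac\pi3\CT\big((j_m+24\sigma_1(m))E_2\big)=0 .
\]
This comparison of hypotheses is the only place where Maass Poincar\'e series occur.
\end{Remark}

\subsection{The theta kernel}

We identify the Grassmannian $\Gr(L)$ of positive lines in $L\otimes\R$ with one sheet of the hyperboloid $(z,z)=1$. The projection $\lambda_{z^\perp}$ of $\lambda$ to $z^\perp$ satisfies $|\lambda_{z^\perp}|^2=(\lambda,z)^2-2Q(\lambda)$, and $\|\lambda\|_z^2=2(\lambda,z)^2-2Q(\lambda)$ is a positive definite form. Put
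\[
G(p,v)=v^{1/2}e^{-2\pi vp^2},\qquad
\vartheta(\tau,z)=\sum_{\lambda\in L'}G\big((\lambda,z),v\big)\,q^{-Q(\lambda)}\e_\lambda .
\]
Then $\vartheta=v^k\overline{\Theta_L}$, which has weight $-k$ for $\rho_{L^-}$ by \cite[Theorem~4.1]{Bo}. The lift of $f\in H^{\cusp}_{k,L}$ is
\begin{equation}\label{eq:lift}
\Phi(f,z)=\lim_{T\to\infty}\int_{\F_T}\langle f,\Theta_L(\tau,z)\rangle v^k\,d\mu=\lim_{T\to\infty}\int_{\F_T}f\cdot\vartheta(\tau,z)\,d\mu .
\end{equation}

All our primitives involve the smooth function
\[
E(p,v)=\frac2vG(p,v)+8\pi p\int_0^{p\sqrt v}e^{-2\pi t^2}\,dt .
\]
Differentiation gives
\begin{equation}\label{eq:E}
\partial_p^2E=8\pi G,\qquad E-p\,\partial_pE=\frac2vG,\qquad v^2\partial_vE=-G .
\end{equation}
Since $E\to2\sqrt2\pi|p|$ as $v\to\infty$, we have
\begin{equation}\label{eq:beta}
E(p,v)=2\sqrt2\pi|p|+\beta(p,v),\qquad \beta(p,v)=\int_v^\infty G(p,t)\,\frac{dt}{t^2}\le\frac2vG(p,v).
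\end{equation}

The term of $\vartheta$ indexed by $\lambda$ has absolute value $v^{1/2}e^{-\pi v\|\lambda\|_z^2}$. With $S(z)=\sum_{\lambda\in L'}e^{-\|\lambda\|_z^2}$ we therefore get, for each fixed $m$,
\begin{equation}\label{eq:bounds}
|\vartheta(\tau,z)|\le v^{1/2}S(z)\quad(v\ge1/\pi),\qquad
\beta\big((\lambda,z),v\big)\ll_m v^{-1/2}e^{-\|\lambda\|_z^2}\quad(v\ge1,\ Q(\lambda)=m).
\end{equation}
Let $f_0$ be obtained from $f$ by deleting the negative powers of $q$ in $f^+$ on the region $v>1$. Then $f_0$ is bounded on $\F$. Integrating the deleted terms over $u$ first, we find
\begin{equation}\label{eq:split}
\Phi(f,z)=\int_\F f_0\cdot\vartheta(\tau,z)\,d\mu+\sum_{Q(\lambda)<0}a_f^+(\lambda)\,\beta\big((\lambda,z),1\big).
\end{equation}
By \eqref{eq:bounds}, the limit \eqref{eq:lift} exists locally uniformly in $z$, and $\Phi(f,z)\ll_fS(z)$.

\subsection{Spherical means on $\Gr(L)$}\label{sec:means}

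Fix $z\in\Gr(L)$. Let $\Sph=\{\omega\in z^\perp:|\omega|=1\}$, with its invariant probability measure $d\omega$. For $n=1$ this set has two points. The unit speed geodesics from $z$ are $z_{r,\omega}=z\cosh r+\omega\sinh r$. For a continuous function $\varphi$ on $\Gr(L)$ we define
\[
M_r\varphi=\int_\Sph\varphi(z_{r,\omega})\,d\omega,\qquad J_r\varphi=\frac{M_r\varphi}{\cosh r}-\varphi(z).
\]
Let $\Delta=\operatorname{div}\operatorname{grad}$ be the Laplace operator of $\Gr(L)$. For smooth $\varphi$, the divergence theorem on balls gives $(\sinh^{n-1}t\,(M_t\varphi)')'=\sinh^{n-1}t\,M_t\Delta\varphi$, or equivalently
\[
\Big(\sinh^{n-1}t\,\cosh^2t\;(J_t\varphi)'\Big)'=\sinh^{n-1}t\,\cosh t\;M_t(\Delta-n)\varphi .
\]
The function $J_t\varphi$ is even in $t$ and vanishes at $0$. Two integrations thus yield Green's formula
\begin{equation}\label{eq:green}
J_r\varphi=\int_0^rW_r(t)\,M_t(\Delta-n)\varphi\,dt,\qquad
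W_r(t)=\int_t^r\frac{\sinh^{n-1}t\,\cosh t}{\sinh^{n-1}s\,\cosh^2s}\,ds\in[0,r].
\end{equation}

\section{Three evaluations of the theta lift}\label{sec:lift}

\subsection{The series representation}

We keep the notation of Section~\ref{sec:means}. For $0\le\sigma\le1$ put
\[
g_\sigma(\lambda)=\int_\Sph\big(|(\lambda,z+\sigma\omega)|-|(\lambda,z)|\big)\,d\omega=\int_\Sph\big(\sigma|(\lambda,\omega)|-|(\lambda,z)|\big)_+\,d\omega .
\]
The two integrals agree by the symmetry $\omega\mapsto-\omega$. If $g_\sigma(\lambda)\ne0$, then $(1-\sigma^2)(\lambda,z)^2<-2\sigma^2Q(\lambda)$. This forces $Q(\lambda)<0$, and for $\sigma<1$ it leaves only finitely many $\lambda\in L'$ of each norm.

\begin{Theorem}\label{thm:series}
Let $f\in H^{\cusp}_{k,L}$ be normalized and let $z\in\Gr(L)$. Then
\begin{align*}
\Phi(f,z)&=2\sqrt2\pi\sum_{\substack{\lambda\in L'\\Q(\lambda)<0}}a_f^+(\lambda)\,g_1(\lambda)\\
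&=\frac{2\sqrt\pi\,\Gamma(\frac n2)}{\Gamma(\frac{n+3}2)}\sum_{\substack{\lambda\in L'\\Q(\lambda)<0}}a_f^+(\lambda)\,\frac{|Q(\lambda)|^{\frac{n+1}2}}{|Q(\lambda_{z^\perp})|^{\frac n2}}\;{}_2F_1\Big(\frac n2,1,\frac{n+3}2;\frac{Q(\lambda)}{Q(\lambda_{z^\perp})}\Big).
\end{align*}
The two series agree term by term and are absolutely convergent.
\end{Theorem}

We first prove a version for a finite radius, and then show that its error term tends to zero.

\begin{Proposition}\label{prop:jensen}
For $f\in H^{\cusp}_{k,L}$ and $r>0$ we have
\[
\Phi(f,z)-\frac{M_r\Phi(f,\cdot)}{\cosh r}=2\sqrt2\pi\sum_{Q(\lambda)<0}a_f^+(\lambda)\,g_{\tanh r}(\lambda).
\]
\end{Proposition}

\begin{proof}
The function $p=(\lambda,\cdot)$ on $\Gr(L)$ satisfies $p''=p$ along geodesics, so $\Delta p=np$. Moreover $|\operatorname{grad}p|^2=p^2-2Q(\lambda)$. By \eqref{eq:E} and \eqref{eq:LR} this implies
\begin{equation}\label{eq:key}
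(\Delta-n)E(p,v)\,q^{-Q(\lambda)}=\Big(8\pi\big(p^2-2Q(\lambda)\big)-\frac{2n}v\Big)G(p,v)\,q^{-Q(\lambda)}=-4\Ra_{-k}\big(G(p,v)\,q^{-Q(\lambda)}\big).
\end{equation}
Define
\[
\Xi(\tau)=-4\int_0^rW_r(t)\,M_t\vartheta(\tau,\cdot)\,dt,\qquad\Psi=\Ra_{-k}\Xi .
\]
Then $\Xi$ has weight $-k$ and is $O(v^{1/2})$ as $v\to\infty$, and $\Psi$ is $O(v^{-1/2})$, because the same is true of $\vartheta$ and $\Ra_{-k}\vartheta$ uniformly on the ball of radius $r$. The series $\vartheta$ converges locally uniformly with all derivatives, so we may compute termwise. Equations \eqref{eq:key}, \eqref{eq:green} and \eqref{eq:E} give
\[
\Psi=\sum_{\lambda\in L'}J_rE\big((\lambda,\cdot),v\big)\,q^{-Q(\lambda)}\e_\lambda,\qquad \Lo\Psi=-J_r\vartheta(\tau,\cdot).
\]
We have $J_r|(\lambda,\cdot)|=g_{\tanh r}(\lambda)$. Hence, by \eqref{eq:beta} and \eqref{eq:bounds}, $\Psi$ is admissible with
\[
\Psi^+=2\sqrt2\pi\sum_{Q(\lambda)<0}g_{\tanh r}(\lambda)\,q^{-Q(\lambda)}\e_\lambda .
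\]
As $J_r$ commutes with the limit \eqref{eq:lift}, Lemma~\ref{lem:stokes} gives $-J_r\Phi(f,\cdot)=\CT(f^+\cdot\Psi^+)$, which is the claim.
\end{proof}

\begin{Lemma}\label{lem:decay}
If $f$ is normalized, then $M_r\Phi(f,\cdot)=o(e^r)$ as $r\to\infty$.
\end{Lemma}

\begin{proof}
By dominated convergence it suffices to show that $e^{-r}\Phi(f,z_{r,\omega})$ is bounded in $r\ge0$ and $\omega$, and tends to $0$ for almost all $\omega$. Given $\omega$, describe $\lambda$ by $s=(\lambda,z+\omega)/\sqrt2$, $t=(\lambda,z-\omega)/\sqrt2$ and its projection $\lambda_0$ to $\{z,\omega\}^\perp$. Then
\[
(\lambda,\lambda)=2st-|\lambda_0|^2,\qquad\|\lambda\|_{z_{r,\omega}}^2=e^{2r}s^2+e^{-2r}t^2+|\lambda_0|^2 .
\]
For $1\le A\le e^r$, Poisson summation gives
\begin{equation}\label{eq:S}
S(z_{r,\omega})\le\sum_{\lambda\in L'}e^{-A^2s^2-e^{-2r}t^2-|\lambda_0|^2}=\frac{Ce^r}A\sum_{\lambda\in L}e^{-\pi^2(e^{2r}s^2+A^{-2}t^2+|\lambda_0|^2)},
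\end{equation}
where $C$ depends only on $L$. The choice $A=1$ shows that $S(z_{r,\omega})\le Ce^rS(z)$. Since $\Phi\ll S$, this proves the boundedness.

Suppose that $s\ne0$ on $L\setminus\{0\}$. This holds for almost all $\omega$ if $n\ge2$, and for both $\omega$ if $n=1$ and $L$ is anisotropic. For fixed $A$ the last sum in \eqref{eq:S} then tends to $1$. As $A$ is arbitrary, $e^{-r}S(z_{r,\omega})\to0$, as required.

There remains the case that $n=1$ and $L$ is isotropic. Now the line $s=0$ is rational, so the nonzero values of $|s|$ on $L'$ exceed some $\delta>0$. The part of $S(z_{r,\omega})$ with $s\neq0$ is at most $e^{-\delta^2(e^{2r}-1)}$ times the middle sum in \eqref{eq:S} with $A=1$, and tends to $0$. So we may discard the sum in \eqref{eq:split}, where $st=Q(\lambda)\ne0$, and the terms of $\vartheta$ with $s\ne0$. What is left of $e^{-r}\vartheta(\tau,z_{r,\omega})$ is
\[
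e^{-r}v^{1/2}\sum_{\lambda\in L',\ s=0}e^{-\pi ve^{-2r}t^2}\e_\lambda .
\]
Each component is a fixed multiple of a Riemann sum for $\int_\R e^{-\pi t^2}dt$. Hence, for $v\ge1/\pi$, the function $e^{-r}\vartheta(\tau,z_{r,\omega})$ tends to a vector $\mathfrak v$ that does not depend on $\tau$. The transformation law of $\vartheta$ under the two standard generators, taken at $\tau=i$, shows that $\mathfrak v$ is invariant. By dominated convergence,
\[
e^{-r}\Phi(f,z_{r,\omega})\longrightarrow\int_\F f_0\cdot\mathfrak v\,d\mu=\lim_{T\to\infty}\int_{\F_T}f\cdot\mathfrak v\,d\mu=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
We first compute $g_1(\lambda)$ for $Q(\lambda)<0$. Put
\[
\nu=|\lambda_{z^\perp}|,\qquad\alpha=\frac{|(\lambda,z)|}\nu,\qquad X=1-\alpha^2=\frac{Q(\lambda)}{Q(\lambda_{z^\perp})},\qquad c_n=\frac{\Gamma(\frac n2)}{\sqrt\pi\,\Gamma(\frac{n+1}2)} .
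\]
For $n\ge2$ the quantity $|(\lambda,\omega)|/\nu$ is distributed on $[0,1]$ with density $(n-1)c_n(1-t^2)^{(n-3)/2}$. For $\alpha>0$, an integration by parts and the substitution $t^2=1-Xs$ give
\[
g_1(\lambda)=c_n\nu\alpha\int_\alpha^1(1-t^2)^{\frac{n-1}2}\,\frac{dt}{t^2}=\frac{c_n\nu\alpha}2X^{\frac{n+1}2}\int_0^1s^{\frac{n-1}2}(1-Xs)^{-\frac32}\,ds .
\]
This also holds for $n=1$, where $g_1(\lambda)=\nu(1-\alpha)$. By Euler's integral and Euler's transformation,
\[
\alpha\int_0^1s^{\frac{n-1}2}(1-Xs)^{-\frac32}\,ds=\frac{2\sqrt{1-X}}{n+1}\,{}_2F_1\Big(\frac32,\frac{n+1}2,\frac{n+3}2;X\Big)=\frac2{n+1}\,{}_2F_1\Big(\frac n2,1,\frac{n+3}2;X\Big).
\]
The last function is continuous on $[0,1]$, so the resulting formula for $g_1$ extends to $\alpha=0$. Since $\nu^2=2|Q(\lambda_{z^\perp})|$, the two series in the theorem agree termwise. We also see that $g_1(\lambda)\ll\|\lambda\|_z^{-n}$ when $Q(\lambda)$ is fixed.

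Only finitely many norms occur in the series. For absolute convergence it is thus enough to know that $O(Y^{n-1+\varepsilon})$ vectors $\lambda\in L'$ of a fixed negative norm satisfy $\|\lambda\|_z\le Y$. After diagonalizing $Q$ over $\Q$, these give integer solutions, of size $O(Y)$, of an equation $d_1x_1^2+\dots+d_nx_n^2=d_0x_0^2+D$ with positive integers $d_i$ and $D$. If $n\ge2$, fix all variables but $x_1$ and $x_2$, and recall that a definite binary form represents an integer $N\ge1$ at most $O(N^\varepsilon)$ times. If $n=1$, the equation is of Pell type and has $O(\log Y)$ such solutions.

Finally, let $r\to\infty$ in Proposition~\ref{prop:jensen}. The left-hand side tends to $\Phi(f,z)$ by Lemma~\ref{lem:decay}. On the right-hand side $g_{\tanh r}(\lambda)$ increases to $g_1(\lambda)$, so dominated convergence applies.
\end{proof}

\subsection{The Fourier expansion}

As in \cite[Section~3.2]{BS}, assume here that $L=(\Z\ell\oplus\Z\ell')\oplus K$ is an orthogonal sum, where $\ell,\ell'$ are isotropic with $(\ell,\ell')=1$ and $K$ is negative definite. The vectors of $L'$ are $\lambda=b+a\ell'+c\ell$ with $b\in K'$ and $a,c\in\Z$. The points of $\Gr(L)$ are
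\[
z=\frac1{\sqrt2\,y}\Big(x+\ell'+\big(y^2-Q(x)\big)\ell\Big),\qquad x\in K\otimes\R,\quad y>0 .
\]
Put $h_\lambda=\sqrt2\,y\,(\lambda,z)=a(y^2-Q(x))+(b,x)+c$. From $Q(\lambda)=Q(b)+ac$ we obtain
\begin{equation}\label{eq:norm}
-Q(\lambda)=|Q(b-ax)|+a^2y^2-ah_\lambda .
\end{equation}
Let $\mathbb B_2(t)=\frac1{2\pi^2}\sum_{d\ne0}e(dt)/d^2$ be the periodic Bernoulli function, and let $K_{1-k}$ be the modified Bessel function.

\begin{Theorem}\label{thm:fourier}
Let $f\in H^{\cusp}_{k,L}$ be normalized. For all $x$ and all $y>0$ we have
\begin{align*}
\Phi(f,z)&=\frac{8\pi y}{n-1}\sum_{b\in K'}a_f^+(b)\,|Q(b)|+\frac{2\pi}y\sum_{b\in K'}a_f^+(b)\,\mathbb B_2\big((b,x)\big)-\frac{8\pi}y\sum_{\substack{\lambda\in L'\\h_\lambda>0>a}}a_f^+(\lambda)\,h_\lambda\\
&\quad+4\sqrt2\,(\sqrt2\pi y)^{-k}\sum_{b\in K'\setminus\{0\}}a_f^-(b)\,|b|^{1-k}\sum_{d=1}^\infty\frac{e(d(b,x))}{d^{k+1}}\,K_{1-k}\big(2\sqrt2\pi dy|b|\big).
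\end{align*}
For $n=1$ the first term is to be omitted.
\end{Theorem}

\begin{Remark}\label{rem:fourier}
\begin{enumerate}
\item If $ah_\lambda<0$, then all three terms on the right of \eqref{eq:norm} are nonnegative. So the third sum involves only vectors of negative norm, is finite, and vanishes for large $y$.
\item In \cite[Theorem~3.3]{BS} the Bessel series is printed with $2\sqrt2$ in place of $4\sqrt2$. The summation index is also missing from the argument of $K_{1-k}$, although it appears in the proof given there. The formula above corrects both points.
\end{enumerate}
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
We apply Poisson summation to the sum over $c$ in $\vartheta$. For $d\in\Z$ put $\zeta=a\tau+d$ and $\eta=(b,x)-aQ(x)$. Then
\[
q^{-Q(\lambda)}e(-dc)=q^{-Q(b-ax)}\,e(d\eta)\,e\big(\zeta(ay^2-h_\lambda)\big),
\]
and, because $\zeta-2iav=\overline\zeta$,
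\begin{equation}\label{eq:gauss}
\int_\R G\Big(\frac h{\sqrt2\,y},v\Big)\,e\big(\zeta(ay^2-h)\big)\,dh=y\,e^{-\pi y^2|\zeta|^2/v}.
\end{equation}
Therefore
\[
\vartheta(\tau,z)=y\sum_{a,d\in\Z}e^{-\pi y^2|a\tau+d|^2/v}\,\theta_{a,d}(\tau),\qquad
\theta_{a,d}(\tau)=\sum_{b\in K'}q^{-Q(b-ax)}\,e\big(d(b,x)-adQ(x)\big)\,\e_b .
\]
The $\theta_{a,d}$ are holomorphic theta functions with characteristics for the positive definite lattice $K^-$, and $\rho_{K^-}=\rho_{L^-}$. By the theta transformation formula \cite[Theorem~4.1]{Bo}, the weight $-k$ slash operator of an element of $\Mp_2(\Z)$ lying over $\gamma\in\SL_2(\Z)$ takes $\theta_{a,d}$ to $\theta_{(a,d)\gamma}$. Hence
\[
\Psi(\tau)=\frac1{\pi y}\sum_{(a,d)\ne(0,0)}\frac{e^{-\pi y^2|a\tau+d|^2/v}}{(a\tau+d)^2}\,\theta_{a,d}(\tau)
\]
has weight $2-k$, its terms being permuted in the same way. The sum of their absolute values is bounded on $\F$, since the $\theta_{a,d}$ are uniformly bounded there and $|a\tau+d|^2/v\ge a^2v$. The identity $\Lo(|\zeta|^2/v)=-\zeta^2$ shows that
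\[
\vartheta=y\,\theta_{0,0}+\Lo\Psi .
\]

We first treat $y\theta_{0,0}$. For $n=1$ it is an invariant constant and contributes nothing, as $f$ is normalized. For $n\ge2$ it is the image under $\Lo$ of
\[
\Ra_{-k}\Big(\frac yk\,\theta_{0,0}\Big)=y\sum_{b\in K'}\Big(\frac{8\pi|Q(b)|}{n-1}-\frac1v\Big)q^{-Q(b)}\e_b ,
\]
so Lemma~\ref{lem:stokes} gives the first term of the theorem.

Next we determine $\Psi^+$. For $a\ne0$ let
\[
\phi_a(h)=\frac{2\pi}y\sgn(a)\,h-E\Big(\frac h{\sqrt2\,y},v\Big)=-\frac{4\pi}y\big(-\sgn(a)h\big)_+-\beta\Big(\frac h{\sqrt2\,y},v\Big).
\]
This smooth function decays like a Gaussian as $ah\to+\infty$. It grows linearly as $ah\to-\infty$, where $e(-\zeta h)$ decays exponentially. Thus $\phi_a(h)e(-\zeta h)$ is a Schwartz function. By \eqref{eq:E} we have $\phi_a''=-4\pi G/y^2$. Two integrations by parts show that replacing $G$ by $\phi_a$ in \eqref{eq:gauss} divides the result by $\pi y^2\zeta^2$. The same Poisson summation as before now identifies the part of $\Psi$ with $a\neq0$ as
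\[
\sum_{\lambda\in L',\ a\ne0}\phi_a(h_\lambda)\,q^{-Q(\lambda)}\e_\lambda ,
\]
which converges absolutely by \eqref{eq:beta} and \eqref{eq:norm}. We let $v\to\infty$ in each Fourier coefficient, using \eqref{eq:bounds} for $a\ne0$ and the definition of $\Psi$ for $a=0$. It follows that $\Psi$ is admissible, with
\[
\Psi^+=\frac{2\pi}y\sum_{b\in K'}\mathbb B_2\big((b,x)\big)\,q^{-Q(b)}\e_b-\frac{4\pi}y\sum_{ah_\lambda<0}|h_\lambda|\,q^{-Q(\lambda)}\e_\lambda .
\]
After pairing $\lambda$ with $-\lambda$, we see that $\CT(f^+\cdot\Psi^+)$ consists of the second and third terms of the theorem.

By Lemma~\ref{lem:stokes} it remains to compute $-\int_\F\Lo f\cdot\Psi\,d\mu$, where
\[
\Lo f=-v^{2-k}\sum_\gamma\sum_{m<0}a_f^-(\gamma,m)\,(4\pi|m|)^{1-k}e^{-4\pi|m|v}\,q^m\e_\gamma .
\]
The integral and the sum over $(a,d)$ converge absolutely together. Each nonzero pair is uniquely of the form $(0,d)\gamma$ with $d\ge1$ and $\gamma\in\left(\begin{smallmatrix}1&\Z\\0&1\end{smallmatrix}\right)\backslash\SL_2(\Z)$. We unfold, which gives a factor $2$ because $\pm\gamma$ act alike on $\HH$, and integrate over $u$:
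\[
-\int_\F\Lo f\cdot\Psi\,d\mu=\frac2{\pi y}\sum_{d\ge1}\sum_{b\ne0}a_f^-(b)\,\frac{e(d(b,x))}{d^2}\,(2\pi|b|^2)^{1-k}\int_0^\infty e^{-\pi y^2d^2/v-2\pi|b|^2v}\,v^{-k}\,dv .
\]
The formula $B^{s}\int_0^\infty e^{-A/v-Bv}v^{s-1}dv=2(AB)^{s/2}K_s(2\sqrt{AB})$ turns this into the second line of the theorem. The termwise integration is justified by the polynomial growth of $a_f^-$ and the exponential decay of $K_{1-k}$.
\end{proof}

\subsection{Values at special points}

Let $L$ be arbitrary again, and let $w\in\Gr(L)$ be a special point, that is, one which spans a rational line. Put $P=L\cap\R w$ and $N=L\cap w^\perp$, so that $P\oplus N\subset L\subset L'\subset P'\oplus N'$. Let
\[
\Theta_P=\sum_{\lambda\in P'}q^{Q(\lambda)}\e_{\lambda+P},\qquad\Theta_{N^-}=\sum_{\lambda\in N'}q^{-Q(\lambda)}\e_{\lambda+N}.
\]
The trace map $g\mapsto g^L$ sends $\e_{\lambda+(P\oplus N)}$ to $\e_\lambda$ if $\lambda\in L'$, and to $0$ otherwise. It intertwines the Weil representations, see \cite[Section~4]{Sc}. We denote its transpose by $f\mapsto f_{P\oplus N}$.

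\begin{Theorem}\label{thm:special}
Let $\widetilde\Theta_P$ be a harmonic Maass form of weight $3/2$ for $\rho_{P^-}$ with $\xi_{3/2}\widetilde\Theta_P=\Theta_P$, and let $\widetilde\Theta_P^+$ be its holomorphic part. Then every $f\in H^{\cusp}_{k,L}$ satisfies
\[
\Phi(f,w)=\CT\Big(f^+_{P\oplus N}\cdot\big(\widetilde\Theta_P^+\otimes\Theta_{N^-}\big)\Big)-\lim_{T\to\infty}\int_{\F_T}\big\langle\widetilde\Theta_P\otimes\Theta_{N^-},\,\xi_kf_{P\oplus N}\big\rangle\,v^{2-k}\,d\mu .
\]
\end{Theorem}

\begin{Remark}\label{rem:special}
The integral in \cite[Theorem~3.5]{BS} is printed with $\Theta_N$ and $\xi_{2-k}$. A comparison of weights shows that $\Theta_{N^-}$ and $\xi_k$ are meant. The integral vanishes if $f$ is weakly holomorphic.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Put $\Psi=(\widetilde\Theta_P\otimes\Theta_{N^-})^L$. We have
\[
\Lo\widetilde\Theta_P=v^{1/2}\overline{\Theta_P}=\sum_{\lambda\in P'}G\big((\lambda,w),v\big)\,q^{-Q(\lambda)}\e_{\lambda+P},
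\]
so $\Lo\Psi=\vartheta(\tau,w)$. The non-holomorphic part of $\widetilde\Theta_P$ is the same sum with $-\beta$ in place of $G$. Hence
\[
\Psi=\big(\widetilde\Theta_P^+\otimes\Theta_{N^-}\big)^L-\sum_{\lambda\in L'}\beta\big((\lambda,w),v\big)\,q^{-Q(\lambda)}\e_\lambda .
\]
By \eqref{eq:beta} and \eqref{eq:bounds}, $\Psi$ is admissible and $\Psi^+$ is the first summand. Now apply Lemma~\ref{lem:stokes} and insert $\Lo f=v^{2-k}\overline{\xi_kf}$.
\end{proof}

\section{Recurrences in signature $(1,1)$}\label{sec:rec}

Let $n=1$, and choose real coordinates in which $Q(\lambda)=\lambda_1\lambda_2$. This covers the isotropic lattices in $\Q^2$ as well as the lattices in real quadratic fields, where $\lambda_1$ and $\lambda_2$ are the two conjugates of $\lambda$. The following statement therefore contains the identities of Theorems~4.1 and~4.5 in \cite{BS}.

\begin{Corollary}
Let $f$ be weakly holomorphic of weight $0$ and normalized, and let $w$ be the special point spanned by $(y_1,y_2)\in L$, where $y_1,y_2>0$. Then
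\begin{align*}
\Phi(f,w)&=\frac{4\pi}{\sqrt{y_1y_2}}\sum_{\substack{\lambda\in L'\\\lambda_1\lambda_2<0}}a_f^+(\lambda)\min\big(|\lambda_1y_2|,|\lambda_2y_1|\big)\\
&=\sum_{\substack{\gamma\in P'/P,\ \delta\in N'/N\\\gamma+\delta\in L'}}\ \sum_{m}a_f^+(\gamma+\delta,-m)\sum_{\lambda\in N+\delta}a^+_{\widetilde\Theta_P}\big(\gamma,m+Q(\lambda)\big).
\end{align*}
\end{Corollary}

\begin{proof}
Here $w=(y_1,y_2)/\sqrt{2y_1y_2}$ and $\Sph=\{\pm(-y_1,y_2)/\sqrt{2y_1y_2}\}$. For $\lambda_1\lambda_2<0$ this gives
\[
\sqrt{2y_1y_2}\;g_1(\lambda)=|\lambda_1y_2-\lambda_2y_1|-|\lambda_1y_2+\lambda_2y_1|=2\min\big(|\lambda_1y_2|,|\lambda_2y_1|\big),
\]
so the first line is Theorem~\ref{thm:series}. The second line is the constant term in Theorem~\ref{thm:special}, written out.
\end{proof}

\begin{Example}
Following \cite[Example~4.2]{BS}, take $L=\Z^2$, $y_1=y_2=1$ and $f=j_m+24\sigma_1(m)$, which is normalized by the computation in Remark~\ref{rem:normalized}. By \cite{Za1} we may choose $\widetilde\Theta_P^+=-8\pi\sum_{d\ge0}H(d)q^{d/4}\e_{d\bmod2}$, where $H(d)$ is the Hurwitz class number and $H(0)=-1/12$. After division by $8\pi$, the corollary becomes the relation of Kronecker and Hurwitz,
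\[
\sum_{d\mid m}\min(d,m/d)=2\sigma_1(m)-\sum_{r\in\Z}H(4m-r^2).
\]
\end{Example}

\end{document}
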